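# Persuasion by Parts near Certainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver acts on the expected sum of independent attributes. A sender can design one signal about all the attributes, or a separate signal about each. Jia, Wang and Xu (2026) ask what separate signals can guarantee as the value of the best joint signal tends to one. We show that the answer is one half. When the joint value is $1-\eta$, the worst-case value of separate signals is $\frac12-\Theta\big(\eta\sqrt{\ln(1/\eta)}\big)$, although it equals one at $\eta=0$. As the number of attributes grows, the guarantee falls in two steps. It drops from $1$ to $1-1/e$ at order $1/\eta$ attributes, and from $1-1/e$ to $1/2$ at order $1/(\eta^2\ln(1/\eta))$ attributes. The lower bounds follow from censoring every attribute at a common price and then comparing three families of mean-preserving contractions.

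## 1 Introduction

Many decisions rest on evidence that is produced in pieces. A firm's divisions are audited separately, an applicant takes several examinations, and a product's components go to different laboratories. The decision maker cares about the total, but each test sees only one part of it. A party who designs the tests and wants a favorable decision therefore cannot make the report on one part depend on the outcome of another.

How costly is this restriction? Jia, Wang and Xu (2026) show that if a joint signal achieves value $q\in[0,1]$, then separate signals achieve at least a constant times $q^2$, for any number of independent sources. Writing $\rho(q)$ for the exact worst-case guarantee, they leave open the value of $\lim_{q\uparrow1}\rho(q)$. If a joint test almost always persuades, how often can separate tests do so? How many sources does it take to produce the worst case? This paper answers both questions.

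Our first result, Theorem 1, is that the limit equals $1/2$. The theorem also gives the exact order of convergence. The guarantee holds for every product prior and every nondecreasing payoff. It is tight already for identically distributed binary sources and a threshold rule.

The main difficulty is that a joint value close to one says little about any single source. The joint signal gives up a small set of bad states and uses their shortfall to raise the posterior mean everywhere else. This shortfall can come from rare losses, from the absence of rare gains, or from many ordinary fluctuations. The three can occur together and on very different scales. Moreover, a sender who recovers almost all of the shortfall may still miss the receiver's threshold and earn nothing.

We deal with this in two steps. We first remove the deepest losses by censoring each source at a common price. This costs a little probability but nothing in the posterior mean. We then show that one of three designs must work in what remains. If large losses are still important, the sender discloses a few of them and benefits when none occurs. If large gains are important, she designs about one piece of good news in expectation, and at least one arrives with probability close to $1-1/e$. Otherwise the ordinary fluctuations have a large variance, and she can make the posterior mean approximately normal, with the target close to its center.

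Our second result, Theorem 2, shows that each of these outcomes is the worst case for some range of the number of sources. With $n$ sources and joint value $1-\eta$, separation is asymptotically free exactly when $n\eta\to0$. There follows a wide range in which the guarantee is $1-1/e$. It reaches $1/2$ only when $n$ is of order $1/(\eta^2\ln(1/\eta))$.

### 1.1 Related Literature

The closest paper is Jia, Wang and Xu (2026), which contains the quadratic guarantee and the question that we answer. The underlying persuasion problem is that of Kamenica and Gentzkow (2011). We describe signals by mean-preserving contractions, following Blackwell (1953), Gentzkow and Kamenica (2016) and Kolotilin (2018). Our censorship cutoffs are the reservation values of Weitzman (1979), computed at a common cost.

Our paper is also related to work on sums of independent nonnegative variables. The two-point designs that we use for large gains have the form of the extremal examples of Samuels (1966) and Feige (2006). The upper bound in Theorem 2 is evaluated using Feige's inequality, including the sharp constant established by Fu et al. (2026) and Nie and Wei (2026). Neither Theorem 1 nor the lower bound in Theorem 2 depends on these inequalities.

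Section 2 presents the model and the main tools. Section 3 determines the limit, and Section 4 studies the number of sources. Proofs are in the Appendix.

## 2 A Model of Joint and Separate Signals

There are $n$ independent real random variables $X_1,\dots,X_n$, called *sources*, each with finite support. Let $S=\sum_iX_i$. The sender commits to a signal. If the receiver's posterior mean of $S$ is $y$, the sender earns $g(y)$, where $g:\mathbb R\to[0,1]$ is nondecreasing. The leading example is the threshold rule $g(y)=\mathbf 1\{y\ge t\}$.

A *joint signal* $s$ may depend on all the sources. The joint value is
$$J=\sup_s\ \mathbb E\,g\big(\mathbb E[S\mid s]\big).$$
With *separate signals*, each $s_i$ is generated from $X_i$ alone, using independent randomness, and the receiver sees all of them. His posterior mean is then $\sum_i\mathbb E[X_i\mid s_i]$. Let $V$ be the supremum of the sender's expected payoff over separate signals. Define
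$$\rho_n(q)=\inf\{V:\ \text{there are $n$ sources and } J\ge q\},\qquad \rho(q)=\inf_n\rho_n(q),$$
where the first infimum is over priors and payoffs. All our upper bounds use threshold rules, so the results are unchanged if only threshold rules are allowed.

Write $Y\preceq X$ if $Y$ is a mean-preserving contraction of $X$, that is, if $\mathbb E\psi(Y)\le\mathbb E\psi(X)$ for all convex $\psi$. Equivalently, the means agree and $\mathbb E(Y-y)_+\le\mathbb E(X-y)_+$ for all $y$. We use the standard fact that $Y$ has the law of $\mathbb E[X\mid s]$ for some signal $s$ if and only if $Y\preceq X$ (Blackwell, 1953; Gentzkow and Kamenica, 2016). Thus
$$V=\sup\Big\{\mathbb E\,g\Big(\sum_iY_i\Big):\ Y_i\preceq X_i,\ \ Y_1,\dots,Y_n\text{ independent}\Big\}.$$

### 2.1 Censorship at a Common Price

We begin by putting the lower tails of all sources on the same scale.

**Definition 1.** Let $0<p\le1/2$. An instance with sources $W_1,\dots,W_n$ and payoff $\tilde g$ is *$p$-censored* if $\mathbb EW_i=0$ and $W_i\ge-1$ for every $i$, and $\sum_i\Pr(W_i=-1)\ge p$. We denote its joint and separate values by $\tilde J$ and $\tilde V$.

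**Proposition 1.** *Fix an instance and $0<p\le1/2$. Either $V\ge J-p$, or there is a $p$-censored instance with the same number of sources such that*
$$\tilde J\ge J\qquad\text{and}\qquad V\ge\tilde V-p.$$
*Moreover, every $p$-censored instance satisfies $\tilde V\ge\tilde g(p)-p$.*

The last statement says that targets below $p$ are easy to reach. We may therefore concentrate on targets $t\ge p$. For such targets, no source can fall more than $t/p$ below its mean.

### 2.2 Three Designs

Fix a censored instance, a target $t>0$ and a number $K\ge2$. Clip each source by setting
$$T_i=\max\{-Kt,\min\{W_i,Kt\}\},$$
and define
$$d_i=\mathbb E(-W_i-Kt)_+,\qquad u_i=\mathbb E(W_i-Kt)_+,$$
$$D=\sum_id_i,\qquad U=\sum_iu_i,\qquad\sigma^2=\sum_i\operatorname{Var}T_i.$$
The statistics $D$, $U$ and $\sigma$ measure large losses, large gains and ordinary fluctuations. Let $\pi(t)$ be the supremum, over separate signals, of the probability that the posterior mean of $W=\sum_iW_i$ is at least $t$. Clearly $\tilde V\ge\pi(t)\,\tilde g(t)$.

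**Proposition 2.** *In a censored instance:*

1. *(Rare bad news.) If $D\ge t$, then $\pi(t)\ge1-1/K$.*
2. *(Rare good news.) If $U\ge Kt$, then $\pi(t)\ge1-e^{-(1-1/K)}$.*
3. *(Clipping.) If $\sigma>0$, then $\pi(t)\ge\frac12-(2K+1)\,t/\sigma$.*

The same three statistics limit what a joint signal can gain by giving up an unlikely event.

**Proposition 3.** *Consider a censored instance. Let $0<\alpha<1$ and $\Lambda=\ln(e/\alpha)$. Every event $A$ with $\Pr(A)\le\alpha$, which may depend on additional randomness, satisfies*
$$-\mathbb E[W\mathbf 1_A]\ \le\ \Pr(A)\,U+\sqrt{\alpha D}+2\alpha\big(\sigma\sqrt\Lambda+Kt\Lambda\big).\tag{1}$$

A joint value close to one provides an unlikely event for which the left side of (1) is of order $t$. One of the three statistics must then be large, and Proposition 2 supplies the corresponding design.

## 3 The Limit of the Guarantee

From now on, $\ell=\ln(1/\eta)$.

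**Theorem 1.** *There is $\eta_0>0$ such that, for all $0<\eta<\eta_0$ and all $n\ge100/(\eta^2\ell)$,*
$$\frac12-600\,\eta\sqrt\ell\ \le\ \rho(1-\eta)\ \le\ \rho_n(1-\eta)\ \le\ \frac12-\frac1{10}\,\eta\sqrt\ell.$$
*In particular,*
$$\lim_{q\uparrow1}\rho(q)=\frac12.$$

The upper bound has a simple explanation. Suppose that the sources are fair $\pm1$ coins. A joint signal can give up a lower tail of probability $\eta$ and thereby raise the posterior mean by about $\eta\sqrt{n\ell}$. When this amount is large, no single coin can supply it. Under separate signals, the posterior mean is then either too concentrated to reach the target or approximately normal with mean zero.

The main content of the theorem is the lower bound. No combination of skewness, heavy tails and heterogeneity makes the limit worse than it is for coins, or changes the order of convergence. We have not optimized the numerical constants.

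## 4 The Role of the Number of Sources

The coin example needs about $1/(\eta^2\ell)$ sources. With fewer sources, the worst case comes from rare gains.

**Example 1.** Let $t=n(1+\eta)$, and let $g$ be the threshold rule at $t$. Each source equals $t$ with probability $1/t$ and zero otherwise. Then $\mathbb ES=n$ and $\Pr(S>0)\le n/t$. A joint signal can pool the event $\{S>0\}$ with part of $\{S=0\}$ to form a message of probability $n/t$ and posterior mean $t$. Hence $J\ge1/(1+\eta)\ge1-\eta$. Under separate signals, the posterior means of the sources are independent and nonnegative, and each has mean one.

To evaluate this example, define for $x>0$
$$F(x)=\inf\ \Pr\Big(\sum_{i=1}^mZ_i<m+x\Big),$$
where the infimum is over all $m$ and all independent nonnegative $Z_i$ with mean one. The function $F$ is nondecreasing. Feige (2006) proved that
$$F(x)\ge\min\Big\{\frac{x}{1+x},\frac1{13}\Big\},$$
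and conjectured that $1/13$ can be replaced by $1/e$. Fu et al. (2026) and Nie and Wei (2026) proved that $F(1)\ge1/e$.

**Theorem 2.** *For all $n$ and all $\eta\in(0,1)$, we have $\rho_n(1-\eta)\le1-F(n\eta)$. If $\eta\to0$ and $n=n(\eta)$ satisfies $n\eta^2\ell\to0$, then*
$$\rho_n(1-\eta)\ \ge\ \max\Big\{\frac1{1+n\eta},\ 1-\frac1e\Big\}-o(1).\tag{2}$$
*In this regime, (2) holds with equality up to $o(1)$ whenever $n\eta\le1/12$ or $n\eta\ge1$.*

For $1/12<n\eta<1$, the two bounds match wherever Feige's conjectured inequality holds. We do not use that case.

Holding $n$ fixed in (2) shows that $J=1$ implies $V=1$. Thus $\rho(1)=1$, and $\rho$ has a jump of exactly $1/2$ at one. Table 1 collects the three regimes.

| Number of sources | Limit of $\rho_n(1-\eta)$ | A worst-case prior |
|---|---|---|
| $n\eta\to0$ | $1$ | Any prior |
| $n\eta\ge1$ and $n\eta^2\ell\to0$ | $1-1/e$ | Rare large gains |
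| $n\eta^2\ell\ge100$ | $1/2$ | Fair coins |

*Table 1: The guarantee of separate signals as $\eta\to0$.*

## 5 Conclusion

When a joint signal persuades almost surely, separate signals persuade about half of the time in the worst case. The full loss requires a very large number of small sources. With fewer sources, the sender does better by concentrating on rare good or bad news. Two finer quantities remain undetermined: the leading constant of $\frac12-\rho(1-\eta)$, and the shape of the second transition when $n\eta^2\ell$ tends to a positive constant below $100$.

## References

Blackwell, D. (1953): "Equivalent Comparisons of Experiments," *Annals of Mathematical Statistics*, 24, 265–272.

Feige, U. (2006): "On Sums of Independent Random Variables with Unbounded Variance and Estimating the Average Degree in a Graph," *SIAM Journal on Computing*, 35, 964–984.

Fu, W., Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou (2026): "Sharp Small-Deviation Inequalities for Sums of Independent Nonnegative Random Variables," preprint.

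Gentzkow, M. and E. Kamenica (2016): "A Rothschild–Stiglitz Approach to Bayesian Persuasion," *American Economic Review*, 106, 597–601.

Jia, S., K. Wang and R. Xu (2026): "Persuasion by Parts," arXiv:2611.02845.

Kamenica, E. and M. Gentzkow (2011): "Bayesian Persuasion," *American Economic Review*, 101, 2590–2615.

Kolotilin, A. (2018): "Optimal Information Disclosure: A Linear Programming Approach," *Theoretical Economics*, 13, 607–635.

Nie, Z. and J. Wei (2026): "On Feige's Conjecture," preprint.

Samuels, S. M. (1966): "On a Chebyshev-Type Inequality for Sums of Independent Random Variables," *Annals of Mathematical Statistics*, 37, 248–259.

Shevtsova, I. G. (2010): "An Improvement of Convergence Rate Estimates in the Lyapunov Theorem," *Doklady Mathematics*, 82, 862–864.

Weitzman, M. L. (1979): "Optimal Search for the Best Alternative," *Econometrica*, 47, 641–654.

## A Proofs

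We use the Berry–Esseen inequality for independent summands, whose constant is less than one (Shevtsova, 2010), in the following form. If $Y_1,\dots,Y_n$ are independent with mean zero, $|Y_i|\le b$, and total variance $v^2>0$, then for every $y$
$$\Big|\Pr\Big(\sum_iY_i\ge y\Big)-\Phi(-y/v)\Big|\le\frac bv.\tag{3}$$
Here $\Phi$ is the standard normal distribution function.

### A.1 Proof of Proposition 1

Let $r_0=\sum_i\Pr(X_i<\max X_i)$. If $r_0\le p$, full disclosure produces the largest possible value of $S$ with probability at least $1-p$. Since $J\le g(\max S)$, this gives $V\ge J-p$. Suppose from now on that $r_0>p$.

*Step 1: Choosing the price.* For $H>0$, let $a_i(H)$ be the unique solution of
$$\mathbb E\big(X_i-a_i(H)\big)_+=H.$$
The function $a_i$ is continuous and strictly decreasing. It tends to $\max X_i$ as $H\downarrow0$ and to $-\infty$ as $H\to\infty$. Hence
$$r(H)=\sum_i\Pr\big(X_i<a_i(H)\big)$$
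is nonincreasing, with limits $r_0$ at zero and $0$ at infinity.

Set $H=\inf\{H'>0:r(H')\le p\}$, which is positive and finite, and write $a_i=a_i(H)$. Taking limits from the right and from the left of $H$ gives
$$\sum_i\Pr(X_i<a_i)\ \le\ p\ \le\ \sum_i\Pr(X_i\le a_i).\tag{4}$$
Define
$$W_i=\frac{(X_i-a_i)_+}{H}-1,\qquad\tilde g(y)=g\Big(\sum_i(a_i+H)+Hy\Big).$$
By (4), this instance is $p$-censored.

*Step 2: Comparing the values.* We have $X_i\le a_i+H+HW_i$, with equality when $X_i\ge a_i$. For any joint signal $s$ it follows that
$$g\big(\mathbb E[S\mid s]\big)\le\tilde g\big(\mathbb E[W\mid s]\big).$$
Since $\mathbb E[W\mid s]\preceq W$, we obtain $\tilde J\ge J$.

Now take separate signals $s_i$ about the $W_i$. Turn them into signals about the $X_i$ by sending a special message when $X_i<a_i$, and sending $s_i$ otherwise. The outcomes removed from each ordinary message have $W_i=-1$, the smallest possible value. Therefore
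$$\mathbb E[X_i\mid s_i,\,X_i\ge a_i]=a_i+H+H\,\mathbb E[W_i\mid s_i,\,X_i\ge a_i]\ \ge\ a_i+H+H\,\mathbb E[W_i\mid s_i].$$
When no special message is sent, the payoff is thus at least $\tilde g\big(\sum_i\mathbb E[W_i\mid s_i]\big)$. By (4), a special message is sent with probability at most $p$. Hence $V\ge\tilde V-p$.

*Step 3: Reaching the target $p$.* In any $p$-censored instance, choose $0\le p_i\le\Pr(W_i=-1)$ with $\sum_ip_i=p$. Let source $i$ send a bad message with total probability $p_i$, and only when $W_i=-1$. Its other message has posterior mean $p_i/(1-p_i)\ge p_i$. With probability at least $1-p$ there is no bad message, and the posterior mean of $W$ is then at least $p$. Thus $\tilde V\ge\tilde g(p)-p$. ∎

### A.2 Proof of Proposition 2

We first identify two kinds of mean-preserving contractions.

**Lemma 1.** *Let $Z$ have finite support and mean zero.*

1. *Suppose that $h,u\ge0$ and $\mathbb E(Z-h)_+\ge u$. Then every mean-zero $Y$ with values in $[-u,h]$ satisfies $Y\preceq Z$. Symmetrically, if $\mathbb E(-Z-h)_+\ge u$, the same holds for every mean-zero $Y$ with values in $[-h,u]$.*
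2. *If $T$ is a nondecreasing $1$-Lipschitz function of $Z$, then $T-\mathbb ET\preceq Z$.*

*Proof.* For the first part, we compare $\mathbb E(Y-y)_+$ with $\mathbb E(Z-y)_+$. If $y\ge h$, the former is zero. If $y\le-u$, it equals $-y$, which is at most $\mathbb E(Z-y)_+$. If $-u<y<h$, then
$$\mathbb E(Y-y)_+\le\mathbb E(Y+u)=u\le\mathbb E(Z-h)_+\le\mathbb E(Z-y)_+.$$
The symmetric statement follows by changing signs.

For the second part, let $Y=T-\mathbb ET$, and let $\psi$ be convex with right derivative $\psi'$. Both $\psi'(Y)$ and $Z-Y$ are nondecreasing functions of $Z$, so their covariance is nonnegative. Since $\mathbb E(Z-Y)=0$,
$$\mathbb E\psi(Z)-\mathbb E\psi(Y)\ge\mathbb E\big[\psi'(Y)(Z-Y)\big]\ge0.\qquad∎$$

We now construct the three designs. In the first two, the $\xi_i$ are independent Bernoulli variables with means $p_i$.

*Rare bad news.* Let $p_i=d_i/(KD)$ and $Y_i=Kt(p_i-\xi_i)$. Because $D\ge t$, the variable $Y_i$ takes values in $[-Kt,d_i]$. Lemma 1 gives $Y_i\preceq W_i$. Since $\sum_ip_i=1/K$, all the $\xi_i$ vanish with probability at least $1-1/K$. In that event $\sum_iY_i=t$.

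*Rare good news.* Let $p_i=(1-1/K)u_i/U$ and $Y_i=Kt(\xi_i-p_i)$. Because $U\ge Kt$, the variable $Y_i$ takes values in $[-u_i,Kt]$, and so $Y_i\preceq W_i$. We have
$$\sum_iY_i=Kt\Big(\sum_i\xi_i-1\Big)+t.$$
This is at least $t$ whenever some $\xi_i$ equals one. That event has probability $1-\prod_i(1-p_i)\ge1-e^{-(1-1/K)}$.

*Clipping.* Let $Y_i=T_i-\mathbb ET_i$. Then $Y_i\preceq W_i$ by Lemma 1, and $|Y_i|\le2Kt$. By (3),
$$\Pr\Big(\sum_iY_i\ge t\Big)\ge\Phi(-t/\sigma)-\frac{2Kt}\sigma\ge\frac12-\frac{(2K+1)t}{\sigma}.\qquad∎$$

### A.3 Proof of Proposition 3

Let
$$R^+=\sum_i(W_i-Kt)_+,\qquad R^-=\sum_i(-W_i-Kt)_+,\qquad Z=-\sum_i(T_i-\mathbb ET_i).$$
Since $\mathbb EW=0$,
$$-W=(U-R^+)+(R^--D)+Z.$$
We bound the expectation of each term on $A$.

The first term contributes at most $\Pr(A)\,U$, because $R^+\ge0$.

Each summand of $R^-$ lies in $[0,1]$, because $W_i\ge-1$. By independence, $\operatorname{Var}R^-\le D$. The Cauchy–Schwarz inequality bounds the second contribution by $\sqrt{\alpha D}$.

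For the third term, take $0<\theta\le1/(2Kt)$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\mathbb Ee^{\theta Z}\le e^{\theta^2\sigma^2}$. Put $z=\theta\sigma^2+\ln(1/\alpha)/\theta$, which is positive. Since $Z\le z+e^{\theta(Z-z)}/\theta$,
$$\mathbb E[Z\mathbf 1_A]\le\alpha z+\frac{e^{\theta^2\sigma^2-\theta z}}{\theta}=\alpha\Big(\theta\sigma^2+\frac\Lambda\theta\Big).$$
Choose $\theta=\min\{\sqrt\Lambda/\sigma,\ 1/(2Kt)\}$, where the first entry is infinite if $\sigma=0$. Then $\theta\sigma^2\le\sigma\sqrt\Lambda$ and $\Lambda/\theta\le\sigma\sqrt\Lambda+2Kt\Lambda$. Adding the three contributions gives (1). ∎

### A.4 Proof of Theorem 1

**The lower bound.** Set
$$\alpha=4\eta,\qquad p=64\alpha,\qquad K=4,$$
and note that $\Lambda=\ln(e/\alpha)\le\ell$. Take $\eta$ small enough that $\ell\ge1$, $p\le1/4$ and $4\alpha+8\alpha\Lambda\le1/8$.

Consider an instance with $J\ge1-\eta$, and apply Proposition 1. If $V\ge J-p$, we are done. Otherwise pass to the $p$-censored instance. If $\tilde g(p)\ge1/2$, then $V\ge1/2-2p=1/2-512\eta$, which suffices. We may therefore assume that $\tilde g(p)<1/2$.

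*Step 1: Finding a target.* Choose a joint signal whose posterior mean $Y$ of $W$ satisfies $\mathbb E\tilde g(Y)\ge1-2\eta$. Since $\tilde g<1/2$ on $(-\infty,p]$, we have $\Pr(Y\le p)\le\alpha$.

Let $t=2\,\mathbb EY_+$. Then $t\ge2p(1-\alpha)\ge p$. Markov's inequality gives $\Pr(Y\le t)\ge1/2$, and so
$$\tilde g(t)\ge1-4\eta.$$
The event $A=\{Y\le0\}$ is determined by the signal and has probability at most $\alpha$. Because $\mathbb EY=0$,
$$-\mathbb E[W\mathbf 1_A]=-\mathbb E[Y\mathbf 1_A]=t/2.$$

*Step 2: Reaching the target.* If $D\ge t$ or $U\ge4t$, Proposition 2 gives
$$\pi(t)\ge\min\{3/4,\ 1-e^{-3/4}\}>1/2.$$
Otherwise Proposition 3 gives
$$\frac t2\le4\alpha t+\sqrt{\alpha t}+2\alpha\sigma\sqrt\Lambda+8\alpha t\Lambda.$$
We have $\sqrt{\alpha t}\le t/8$ because $t\ge64\alpha$. We also have $(4\alpha+8\alpha\Lambda)t\le t/8$ by the choice of $\eta$. It follows that $\sigma>0$ and $t/\sigma\le8\alpha\sqrt\Lambda$. The clipping design then yields
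$$\pi(t)\ge\frac12-72\alpha\sqrt\Lambda\ge\frac12-288\,\eta\sqrt\ell.$$
This bound therefore holds in every case. Finally,
$$V\ge\pi(t)\,\tilde g(t)-p\ge\frac12-288\,\eta\sqrt\ell-4\eta-256\eta\ge\frac12-600\,\eta\sqrt\ell.$$

**The upper bound.** Let $n\ge100/(\eta^2\ell)$, and let the sources be independent and uniform on $\{-1,1\}$. Let $g$ be the threshold rule at $t=\eta\sqrt{n\ell}$, so that $t\ge10$.

By (3) and symmetry,
$$\Pr\big(S\le-\sqrt{n\ell}\big)\ge\Phi(-\sqrt\ell)-\frac{\eta\sqrt\ell}{10}.$$
Since $\Phi(-\sqrt\ell)\sim\sqrt{\eta/(2\pi\ell)}$, the right side exceeds $\eta$ for all small $\eta$. Send a bad message with total probability $\eta$, and only on this event. The other message has posterior mean at least $\eta\sqrt{n\ell}/(1-\eta)\ge t$. Hence $J\ge1-\eta$.

Under any separate signals, the posterior means $Y_i$ are independent, have mean zero and satisfy $|Y_i|\le1$. Let $v^2\le n$ be their total variance.

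If $v\le t/2$, Chebyshev's inequality bounds the probability of success by $1/4$.

If $v>t/2$, we use the inequality $\Phi(-z)\le1/2-z/5$ for $0\le z\le2$. It follows from the concavity of $\Phi$ on $[0,2]$ and from $\Phi(2)>0.9$. By (3),
$$\Pr\Big(\sum_iY_i\ge t\Big)\le\frac12-\frac{t/5-1}{v}\le\frac12-\frac{t}{10\sqrt n}=\frac12-\frac{\eta\sqrt\ell}{10}.$$
For small $\eta$ this bound exceeds $1/4$, so it covers both cases. ∎

### A.5 Proof of Theorem 2

The upper bound is immediate from Example 1 and the definition of $F$. The final assertion follows from (2) and the cited inequalities, which give $F(x)\ge x/(1+x)$ for $x\le1/12$ and $F(x)\ge1/e$ for $x\ge1$. It remains to prove (2).

Fix $0<\varepsilon<1/10$, and set
$$x=n\eta,\qquad\alpha=\frac{2\eta}{\varepsilon},\qquad p=\frac{\alpha}{\varepsilon^2},\qquad K=\frac1\varepsilon.$$
Again $\Lambda=\ln(e/\alpha)\le\ell$. Because $\eta\to0$ and $n\eta^2\ell\to0$, we eventually have
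$$p\le\varepsilon\qquad\text{and}\qquad\frac\alpha\varepsilon+2\alpha K\big(\sqrt{n\Lambda}+\Lambda\big)\le\varepsilon.\tag{5}$$
We show that under (5), every instance with $J\ge1-\eta$ satisfies
$$V\ge\max\Big\{\frac1{1+x},\ 1-\frac1e\Big\}-O(\varepsilon),\tag{6}$$
with an absolute implied constant. Since $\varepsilon$ is arbitrary, this proves (2).

*Step 1: Finding a target.* By Proposition 1, it suffices to prove (6) for $\tilde V$ in a $p$-censored instance with $\tilde J\ge1-\eta$. We may assume that $\tilde g(p)<1-\varepsilon$, since otherwise $\tilde V\ge1-2\varepsilon$.

Choose a joint signal whose posterior mean $Y$ satisfies
$$\mathbb E\big[1-\tilde g(Y)\big]\le(1+\varepsilon)\eta.\tag{7}$$
Let $t_0=\inf\{y:\tilde g(y)\ge1-\varepsilon\}$ and $t=(1+\varepsilon)t_0$. Then $t_0\ge p$, and $t_0$ is finite by (7). We have $\tilde g(t)\ge1-\varepsilon$, and (7) gives $\Pr(Y<t_0)\le\alpha$. Because $\mathbb EY=0$,
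$$\mathbb E(-Y)_+=\mathbb EY_+\ge(1-\alpha)t_0\ge(1-2\varepsilon)t.\tag{8}$$

*Step 2: Two easy cases.* If $D\ge t$, rare bad news gives $\tilde V\ge(1-\varepsilon)^2$, and (6) holds.

Next let $u=\max_iu_i$ and $\lambda=1-\tilde g(-u)$. By Lemma 1, a source that attains this maximum has a signal with posterior mean $t$ with probability $u/(u+t)$, and posterior mean $-u$ otherwise. Use this signal and disclose nothing about the other sources. This gives
$$\tilde V\ge1-\varepsilon-\frac{\lambda t}{u+t}.\tag{9}$$
If $u\ge t/\varepsilon$, then $\tilde V\ge1-2\varepsilon$, and (6) holds. We may therefore assume that $D<t$ and $u<t/\varepsilon$.

*Step 3: Large gains account for the shortfall.* Let $A=\{Y\le-u\}$, so that $\Pr(A)\le\alpha$. We have $\sigma\le Kt\sqrt n$. We also have $\sqrt{\alpha D}\le\varepsilon t$, because $D<t$ and $t\ge\alpha/\varepsilon^2$. Proposition 3 and (5) give
$$\mathbb E(-Y)_+\le u\Pr(Y<0)-\mathbb E[W\mathbf 1_A]\le\Pr(A)\,U+2\varepsilon t.$$
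Together with (8), this yields
$$\Pr(A)\,U\ge(1-4\varepsilon)t.\tag{10}$$

*Step 4: The two guarantees.* By (5), $\alpha\le\varepsilon^3$. Hence (10) gives $U\ge(1-4\varepsilon)t/\alpha\ge Kt$. Rare good news therefore yields
$$\tilde V\ge(1-\varepsilon)\big(1-e^{-(1-\varepsilon)}\big)=1-\frac1e-O(\varepsilon).$$

On $A$ we have $1-\tilde g(Y)\ge\lambda$, so (7) gives $\lambda\Pr(A)\le(1+\varepsilon)\eta$. Multiplying (10) by $\lambda$ and using $U\le nu$, we obtain
$$\lambda t\le\kappa xu,\qquad\text{where }\ \kappa=\frac{1+\varepsilon}{1-4\varepsilon}.$$
Since $\lambda\le1$, and $u>0$ by (10),
$$\frac{\lambda t}{u+t}\le\frac{\lambda t}{u+\lambda t}\le\frac{\kappa x}{1+\kappa x}\le\frac x{1+x}+(\kappa-1).$$
Substituting into (9) gives $\tilde V\ge1/(1+x)-O(\varepsilon)$. The two guarantees together establish (6). ∎
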